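# The Wiretap Channel with Generalized Feedback: Improved Bounds and Uncomputability of the Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract**—We revisit the key-generation lower bound of Bassi, Piantanida, and Shamai for the wiretap channel with generalized feedback. We first give a single-letter lower bound that contains it and is strictly larger on some channels. With a new upper bound, this yields the secrecy capacity under arbitrary noisy feedback when the legitimate receiver is less noisy. We then show that no computable bound can be tight in general: no algorithm approximates the secrecy capacity, or the secret key capacity, to within one bit. This holds even when the feedback is an i.i.d. source independent of the channel. It therefore also holds for wiretap channels with correlated sources or with states known at the encoder.

**Index Terms**—Information-theoretic security, wiretap channel, feedback, secrecy capacity, secret key capacity, computability.

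## I. Introduction

A transmitter that learns something about each channel use can often protect more data than one that does not. Bassi, Piantanida, and Shamai [1] studied this effect in a general model. Alice sends a message to Bob in the presence of Eve, and after each use she observes a signal correlated with both outputs. The main theorem of [1], the *KG lower bound*, extracts a key from this signal and uses it to encrypt later blocks.

The KG bound unifies several earlier schemes, but [1] also shows that it is not always optimal. This raises two questions: whether the bound can be improved in general, and whether some improvement equals the capacity. We answer the first positively, and the second negatively for every bound that can be computed from the channel.

### A. Related Work

Without feedback, the secrecy capacity has a single-letter formula [2]. Ahlswede and Cai [3] gave bounds for perfect output feedback, which meet for degraded channels. The erasure channel with public state feedback was solved in [4]. An improvement of [3] stated in [5] is discussed in Remark 3.

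When the feedback is a source independent of the channel, the model becomes that of secrecy via sources and channels [6]–[8]. This is in turn a wiretap channel with a state known at the encoder. The best general inner bounds we know for it are those of Goldfeld, Cuff, and Permuter [9] and Bunin *et al.* [10]. Capacity was known only in special cases.

Uncomputability is known for channels with memory [11], and network coding is undecidable [12]. Wydaeghe [13] recently constructed Gaussian networks of noncomputable capacity. He also reports a result of Peng that excludes one-bit approximation for relay and interference channels; see also [14]. We know these last two works only through citations. We are not aware of such a result for a classical memoryless wiretap model, or for a memoryless model with a single encoder and a single decoder. Our starting point is the undecidability of subgroup tests, proved by Bowen, Chapman, Lubotzky, and Vidick [15], [16] through a strengthening of MIP\* = RE.

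### B. Contributions and Organization of the Paper

- We derive a lower bound (Theorem 1) that contains the KG bound and can be strictly larger (Propositions 1 and 3). It carries the layering of [9], [10] over to feedback that depends on the transmission.
- We derive an upper bound (Theorem 2) that meets it when Bob is less noisy (Proposition 2).
- Our main result is that neither capacity can be approximated by an algorithm (Theorem 3). Hence the bounds of [1] and [10], and every computable improvement of them, miss the secrecy capacity by an unbounded amount.

Section II defines the models, Section III states the main results, Section IV treats special channels, and Section V concludes. The longer proofs are in the appendices.

### Notation and Conventions

Logarithms are binary, $h$ is the binary entropy function, $|x|^+=\max\{x,0\}$, and $[1:n]=\{1,\dots,n\}$. Markov chains are written $X-Y-Z$. All auxiliary variables have finite alphabets.

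## II. Problem Definition

### A. Wiretap Channel with Generalized Feedback

The WTC-GF is a memoryless channel $p(y\hat yz|x)$ with finite alphabets. Alice chooses $X_i$ as a function of a uniform message $M\in[1:2^{nR}]$, her local randomness $R_r$, and $\hat Y^{i-1}$. Bob decodes $M$ from $Y^n$, and Eve observes $Z^n$. The strong secrecy capacity $\overline C_{sf}$ is the supremum of the rates at which the error probability and $I(M;Z^n)$ can both vanish.

In key agreement there is no message. Alice computes a key $K\in[1:2^{nR_k}]$ from $(R_r,\hat Y^n)$, and Bob estimates it from $Y^n$. The error probability, $I(K;Z^n)$, and $nR_k-H(K)$ must vanish. Under *weak* secrecy, the information quantities need only be $o(n)$.

### B. Wiretap Channel with Parallel Sources

Here $\hat Y=\hat Y_s$, $Y=(Y_s,Y_c)$, and $Z=(Z_s,Z_c)$, and the law is $p(y_s\hat y_sz_s)\,p(y_cz_c|x)$. We write $\overline C_s$ and $\overline C_k$ for the strong secrecy and secret key capacities of this model. A random message is a valid key, so $\overline C_s\le\overline C_k$.

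## III. Summary of Main Results

### A. Wiretap Channel with Generalized Feedback

*1) Secrecy Rate Lower Bound:* We first recall the KG bound. For a distribution $p(qu)p(x|u)p(y\hat yz|x)p(v|ux\hat y)p(t|v)$, let
$$\Delta_c=I(V;X\hat Y|UY),\qquad \Delta_k=I(V;Y|UT)-I(V;Z|UT).$$
By [1, Thm. 1], $\overline C_{sf}$ is at least each of
$$R_{KG_1}=I(U;Y)-\max\{I(Q;Y),\Delta_c\}+\min\{0,\ \Delta_k-I(U;TZ|Q)\},\tag{1}$$
$$R_{KG_2}=\min\{\Delta_k,\ I(U;Y)-\Delta_c\}.$$

**Theorem 1.** *For every distribution $p(qux)\,p(y\hat yz|x)\,p(tv|qux\hat y)$, we have $\overline C_{sf}\ge\min\{R_1,R_2\}$, where*
$$R_1=I(QU;Y)-I(TV;X\hat Y|QUY),$$
$$R_2=I(UV;Y|QT)-I(UV;Z|QT)-\big|I(T;UX\hat Y|QY)-I(Q;Y)\big|^+ .$$

*Proof:* Bob decodes the codeword of each block together with the description of its feedback. Only the inner layer $(Q,T)$ is conceded to Eve. See Appendix A. ∎

**Proposition 1.** *Theorem 1 contains the KG bound.*

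*Proof:* For a distribution admissible in (1), $R_1=I(U;Y)-\Delta_c$, and the chain rule gives
$$R_2=I(U;Y)-I(U;TZ|Q)+\Delta_k-\max\{I(Q;Y)-I(U;T|QY),\ I(T;X\hat Y|UY)\}.$$
Since $I(T;X\hat Y|UY)\le\Delta_c$, both $R_1$ and $R_2$ are at least $R_{KG_1}$. If $R_{KG_2}\ge0$, the choice $Q=U$ gives $R_2=\Delta_k$, so that $\min\{R_1,R_2\}=R_{KG_2}$. ∎

*2) Secrecy Rate Upper Bound:*

**Theorem 2.** *For every WTC-GF,*
$$\overline C_{sf}\le\sup\min\big\{I(X;Y)-I(V;\hat Y|XY),\ I(V;Y|T)-I(V;Z|T)\big\},$$
*where the supremum is over $p(x)\,p(y\hat yz|x)\,p(v|x\hat y)\,p(t|v)$.*

*Proof:* See Appendix B. ∎

### B. Wiretap Channel with Parallel Sources

**Theorem 3 (Uncomputability).** *No algorithm, given a wiretap channel with parallel sources with finite alphabets and rational probabilities, always returns a number within one bit of $\overline C_s$. The same holds for $\overline C_k$. Both statements remain true under weak secrecy, and if Alice knows her source noncausally.*

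*Proof:* We build channels in which Bob and Eve see the same sparse sample of the input and differ only in rare additional observations. These observations can be designed to reward prescribed statistics of the posterior distributions. Our choice of statistics forces a good encoder to copy each source bit to two input positions. The copies define permutations, whose quality is measured by a subgroup test. See Appendices C and D. ∎

**Corollary 1.** *Let $R$ be any function of the channel that can be computed to arbitrary precision. Then $|\overline C_s-R|$ and $|\overline C_k-R|$ are unbounded over wiretap channels with parallel sources.*

*Proof:* Both capacities are multiplied by $k$ when $k$ independent copies of a channel are used in parallel. Indeed, one may run $k$ codes side by side, and a code for the product may be run serially on one copy. A bounded gap, applied to such products, would let us compute the capacity to any precision. ∎

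**Remark 1.** The corollary covers every maximum of a continuous expression in mutual informations over alphabets of computable size. This includes the KG bound, the inner bound of [10], Theorem 1 with any computable cardinality bounds, and their $k$-letter extensions for any $k$ computable from the channel.

**Remark 2.** The word "additive" cannot be dropped from this conclusion. For parallel sources, the upper bound [1, Thm. 3] is at most the ordinary wiretap capacity plus the best $R_{KG_2}$. The KG bound is therefore within a factor of two of $\overline C_s$.

## IV. Capacity Results for Some Channel and Feedback Models

### A. Bob Has a Less Noisy Channel

Suppose that Bob is less noisy than Eve in the channel $p(yz|x\hat y)$. That is, $I(W;Y)\ge I(W;Z)$ for every law of $(W,X,\hat Y)$ at its input. This holds, for instance, if $(X,\hat Y)-Y-Z$. The feedback may be arbitrarily noisy.

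**Proposition 2.** *Under this condition,*
$$\overline C_{sf}=\sup_{p(x)p(v|x\hat y)}\min\big\{I(X;Y)-I(V;\hat Y|XY),\ I(XV;Y)-I(XV;Z)\big\}.$$

*Proof:* Achievability is Theorem 1 with $U=X$ and $Q=T=\emptyset$. In Theorem 2, the condition gives $I(T;Y)\ge I(T;Z)$ and $I(X;Y|V)\ge I(X;Z|V)$. Hence $I(V;Y|T)-I(V;Z|T)\le I(XV;Y)-I(XV;Z)$. ∎

### B. Erasure Wiretap Channel with State-Feedback

A binary input is erased independently at Bob and at Eve, with probabilities $\delta,\delta_E\in(0,1)$. Alice and Eve learn whether Bob suffered an erasure. By [1, Prop. 7] and its proof, the optimized KG bound equals
$$(1-\delta)\delta_E\max\Big\{\frac{1-\delta}{1-\delta\delta_E},\ \frac1{1+\delta_E}\Big\}.$$

**Proposition 3.** *Theorem 1 achieves $(1-\delta)\delta_E/(1+\delta\delta_E)$. This exceeds the KG bound whenever $\delta_E(2-\delta)<1$.*

*Proof:* Let $X$ be uniform, and let $Q=(N,Q')$, where the mode $N$ is independent of $X$. Variables not specified below take a dummy value.

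- With probability $1-\beta$, set $V=Y$.
- With probability $\beta(1-\delta)$, set $U=X$, and set $T=X$ if Bob suffers an erasure.
- With probability $\beta\delta$, set $Q'=U=X$.

Then $R_1=\beta(1-\delta)$ and $I(T;UX\hat Y|QY)=I(Q;Y)=\beta\delta(1-\delta)$. Each of the first two modes yields secrecy $(1-\delta)\delta_E$, so $R_2=(1-\beta\delta)(1-\delta)\delta_E$. Take $\beta=\delta_E/(1+\delta\delta_E)$. The comparison with the KG bound is elementary. ∎

At $\delta=\delta_E=1/2$, the general lower bound rises from $1/6$ to $1/5$. The capacity, attained in [4] by a scheme specific to erasures, is $3/14$.

**Remark 3.** For perfect output feedback, [5] states the lower bound $\max\min\{|I(U;YV)-I(U;Z)|^++H(Y|UZ),\,I(U;Y)\}$, with $V$ drawn from $p(v|uy)$. The channel above is equivalent to one with perfect output feedback. At $\delta=\delta_E=1/2$, the choice $V=U=X$ gives $1/2$, which exceeds the capacity. That formula therefore cannot hold as stated.

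## V. Summary and Concluding Remarks

The KG bound can be strictly improved, and the improved bound is tight when Bob is less noisy. The general problem, however, has no computable solution, even for parallel sources. Formulas with unbounded block lengths or auxiliary alphabets are not excluded, but no algorithm can tell where to truncate them.

Two questions are left open. Our channels depend on a Turing machine, and we do not exhibit one fixed channel whose capacity is a noncomputable number. Our construction also does not cover perfect output feedback.

## Appendix A: Proof of Theorem 1

Assume $R_1,R_2>0$, which implies $I(X;Y)>0$. Put $G=(Q,U,X,\hat Y)$ and
$$a_1=H(Q)+H(T|G),\quad a_2=H(U|Q)+H(V|GT),\quad s_1=H(QT|Y),\quad s_2=H(UV|QTY).$$
Since $(T,V)-G-(Y,Z)$, we have
$$R_1=a_1+a_2-s_1-s_2,\qquad R_2=H(UV|QTZ)-s_2-|s_1-a_1|^+.$$

We use two standard facts on random binning [17]. For an i.i.d. pair $(A^n,B^n)$:

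1. Some function of $A^n$ with $nH(A|B)-o(n)$ bits is uniform and independent of $B^n$, up to $o(1)$ in total variation.
2. Some function of $A^n$ with $nH(A|B)+o(n)$ bits, together with $B^n$, determines $A^n$ with error probability $o(1)$.

Below, the number $b$ of blocks is fixed while $n\to\infty$, and the constants in $O(n)$ do not depend on $b$.

### A. Ideal Protocol

In each block, Alice draws $Q^n,U^n,X^n$, transmits $X^n$, observes $\hat Y^n$, and draws $T^n,V^n$, all i.i.d. from the given law.

Apply the first fact to each of $Q^n,U^n,T^n,V^n$, given everything Alice has earlier in the block. Let $F_k$ be the concatenation of the four strings of block $k$, with those of $Q^n$ and $T^n$ first. It has $n(a_1+a_2)-o(n)$ bits.

Let $B_k$ consist of the bin index of $(Q^n,T^n)$ given $Y^n$, followed by that of $(U^n,V^n)$ given $(Q^n,T^n,Y^n)$. It has $n(s_1+s_2)+o(n)$ bits, fewer than $F_k$.

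For $k\ge2$, let $D_k$ be the modulo-two sum of $B_{k-1}$ and the initial segment of $F_k$ of the same length. Let $M_k$ be the rest of $F_k$. Write $D$ and $M$ for the collections of these strings. After block $b$, Alice sends $B_b$ with a channel code in $O(n)$ further uses.

Let $K$ consist of $M$ and all sequences $Q^n,U^n,T^n,V^n$, and let $\mathbf Y,\mathbf Z$ be the complete outputs. Given $D$, Bob decodes backward: $B_k$ yields the sequences of block $k$, hence $F_k$, hence $B_{k-1}$. Thus $H(K|\mathbf YD)=o(n)$.

The first $n\min\{a_1,s_1\}-o(n)$ bits of each $D_k$ are functions of the inner sequences $Q^n,T^n$. Condition on all inner sequences, and subtract the lengths of $B_b$ and of the other bits of $D$. This gives
$$H(K|\mathbf ZD)\ge bnR_2-O(n).$$

### B. Actual Protocol

Now draw $D$ and $M$ uniformly in advance. In block $k\ge2$, Alice computes $F_k$ from $(D_k,M_k,B_{k-1})$. She makes each of her four draws from its ideal conditional law, further conditioned on the prescribed part of $F_k$. If that value has probability zero, she draws arbitrarily.

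Each part of $F_k$ is uniform and independent of all sequences generated before it is used. By the first fact, applied once per draw, the actual and ideal joint laws are within $o(1)$ in total variation. All entropies therefore agree up to $o(n)$. By Markov's inequality, we can fix a value of $D$ for which
$$H(M)=(b-1)nR_1-o(n),\qquad H(K|\mathbf Y)=o(n),\qquad H(K|\mathbf Z)\ge bnR_2-O(n).$$

### C. Final Expression

Regard the whole protocol as one use of a WTC-GF with input $M$, feedback $K$, and outputs $\mathbf Y,\mathbf Z$. Apply (1) to it with $U=X=M$, $V=K$, and $Q=T=\emptyset$. This achieves at least
$$\min\{H(M),H(K|\mathbf Z)\}-2H(K|\mathbf Y)$$
per use. Divide by the length $bn+O(n)$, and let $n\to\infty$ and then $b\to\infty$. ∎

## Appendix B: Proof of Theorem 2

Let $T_i=(Z^{i-1},Y_{i+1}^n)$ and $V_i=(M,T_i)$. The future depends on slot $i$ only through Alice, so $V_i-(X_i,\hat Y_i)-(Y_i,Z_i)$. By Fano's inequality, secrecy, and the Csiszár sum identity,
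$$nR-o(n)\le I(M;Y^n)-I(M;Z^n)=\sum_i\big[I(V_i;Y_i|T_i)-I(V_i;Z_i|T_i)\big].$$

Next let $P_i=(M,R_r,\hat Y^{i-1},Y^{i-1},Z^{i-1})$, which determines $X_i$. By the chain rule,
$$I(P_i;Y_i^n)-I(P_{i+1};Y_{i+1}^n)\le I(X_i;Y_i)-I(\hat Y_i;Y_{i+1}^n|P_iY_i).$$
By memorylessness, the last term equals $I(\hat Y_i;P_iY_{i+1}^n|X_iY_i)$, which is at least $I(\hat Y_i;V_i|X_iY_i)$. Summing over $i$ gives
$$nR-o(n)\le I(P_1;Y^n)\le\sum_i\big[I(X_i;Y_i)-I(V_i;\hat Y_i|X_iY_i)\big].$$
Absorbing a uniform time index into $T$ and $V$ completes the proof. ∎

## Appendix C: Proof of Theorem 3

### A. Subgroup Tests

**Fact** ([15, Thms. 7.3 and 7.4], [16]). *From a Turing machine one can compute a finite set $\Sigma$, a finite subset $\mathcal B$ of the free group on $\Sigma$, and a family $\mathcal D$ of subsets of $\mathcal B$, with the following property. For an action $\sigma$ of the free group on a nonempty finite set, let $\mathrm{rej}(\sigma)$ be the fraction of points $x$ with $\{v\in\mathcal B:\sigma(v)x=x\}\notin\mathcal D$. Then $\inf_\sigma\mathrm{rej}(\sigma)=0$ if and only if the machine halts.*

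In the language of [15], the computed test has sofic value one exactly when the machine halts. Our $\mathcal B$ contains the words of all challenges, and $\mathcal D$ consists of the sets that pass every challenge of positive probability. We enlarge $\mathcal B$ to a ball of radius at least one in the word metric, and extend $\mathcal D$ accordingly. The identity is written $1$.

### B. Wirings

We encode multiplication by rows, columns, and labels, in the spirit of the matroid constructions of [18]. There are $d=|\mathcal B|^2+|\mathcal B|$ *colors*:

- a *cell* $(u,v)\in\mathcal B^2$, with row $u$, column $v$, and label $vu^{-1}$;
- a *test color* $v\in\mathcal B$, with label $v$.

Let $E_1$, $E_2$, $E_3$ be the sets of pairs of distinct colors that share a row, a column, or a label, respectively. These sets are disjoint, and no pair in them consists of two test colors.

A *wiring* assigns to each color $a$ two permutations $\alpha_a,\beta_a$ of $[1:n]$. Put $\gamma_a=\beta_a\alpha_a^{-1}$. The wiring is *proper* if $\alpha_a(i)\ne\beta_a(i)$ for all $a$ and $i$. Its *error rates* are:

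- for each $\{a,a'\}$ in $E_1$, the fraction of points where $\alpha_a$ and $\alpha_{a'}$ differ, and likewise for $E_2$ with $\beta$ and for $E_3$ with $\gamma$;
- the fraction of $j$ with $\{v\in\mathcal B:\gamma_v(j)=\gamma_1(j)\}\notin\mathcal D$.

**Lemma 1.** *If the machine halts, there are proper wirings with arbitrarily small error rates. If there are wirings with arbitrarily small error rates, the machine halts.*

*Proof:* Given an action $\sigma$ on $\Omega$, use the index set $\Omega\times\{0,1\}$ and put
$$\alpha_{(u,v)}(x,t)=(\sigma(u)x,t),\qquad\beta_{(u,v)}(x,t)=(\sigma(v)x,1-t).$$
Wire the test color $v$ like the cell $(1,v)$. This wiring is proper, and its only possibly nonzero error rate is $\mathrm{rej}(\sigma)$.

Conversely, take wirings whose error rates tend to zero, and write $\approx$ for agreement outside a vanishing fraction of points. Composing all $\alpha_a$ with one permutation, and all $\beta_a$ with another, we may assume that $\alpha_{(1,1)}=\beta_{(1,1)}=\mathrm{id}$. Put $\sigma_u=\alpha_{(u,u)}$.

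The rows give $\alpha_{(u,v)}\approx\sigma_u$. The label $1$ gives $\beta_{(v,v)}\approx\sigma_v$, and then the columns give $\beta_{(u,v)}\approx\sigma_v$. For a generator or inverse generator $s$ with $u,su\in\mathcal B$, the cells $(u,su)$ and $(1,s)$ share a label. Hence $\sigma_{su}\approx\sigma_s\sigma_u$, and in particular $\sigma_{s^{-1}}\approx\sigma_s^{-1}$.

By induction on length, $\sigma_v\approx\sigma(v)$ for all $v\in\mathcal B$, where $\sigma$ is the action generated by $(\sigma_s)_{s\in\Sigma}$. Finally, $\gamma_v\approx\gamma_{(1,v)}\approx\sigma(v)$, so $\mathrm{rej}(\sigma)\to0$. ∎

### C. Systems and Scores

Each color $a$ has two *ports*, $a^-$ and $a^+$. For a port $b$, let $\bar b$ be the other port of the same color. Let $\mathcal J$ consist of the following sets of ports:

- all singletons;
- $\{a^-,a'^-\}$ for $\{a,a'\}\in E_1$;
- $\{a^+,a'^+\}$ for $\{a,a'\}\in E_2\cup E_3$;
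- $\{v^+:v\in\mathcal B\}$.

Two distinct colors occur together in at most one member of $\mathcal J$.

Number the ports $b=1,\dots,2d$, and put $w_b=2^{2d+2}+2^b$. Set $\lambda_J=1$ if $|J|>1$. Choose positive integers $\lambda_{\{b\}}$ so that $\sum_{J\ni b}\lambda_J=w_b$. Put
$$\Lambda=\sum_J\lambda_J,\qquad w=\sum_bw_b=\sum_J\lambda_J|J|,\qquad\ell_a=w_{a^-}+w_{a^+}.$$
The last expression is the only way to write $\ell_a$ as a sum of weights $w_b$, even with repetitions.

Fix a rational $q\in(0,1/(4\Lambda))$. A *system* is a triple $(W,A,X)$ of finite random variables with an arbitrary joint law, where:

- $A$ consists of $\pm1$-valued *source bits* $A_e$, indexed by $e=(i,a)$ with $i\in[1:n]$;
- $X$ consists of $\pm1$-valued bits at *positions* $x=(j,b)$, with $j\in[1:n]$.

The vectors $A_i$ and $X_j$ are called *letters*. The *deficiency* of the system is $d-H(A|W)/n$.

Independently of the system, draw i.i.d. states $S_j$, equal to $J\in\mathcal J$ with probability $q\lambda_J$ and empty otherwise. Position $(j,b)$ is *sampled* if $b\in S_j$. The observation $O=O(S)$ consists of $W$, $S$, and the sampled bits. Define
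$$m_e=\mathbb E[A_e|O],\qquad\psi_e=\big|1-(1-|m_e|)/q^2\big|^+.$$
Let $\nu_j$ be the law of $X_j$ given all of $O$ except $S_j$ and the bits sampled in letter $j$. Let $\rho_{j,b}$ be the absolute value of the mean of $X_{j,b}$ under $\nu_j$. Let $\tau_j$ be the total variation distance from $\nu_j$ to the uniform law.

We use the following *features* $\phi$, with *targets* $t_\phi$.

| Type | Feature | Target |
|---|---|---|
| (a) | $\psi_{i,a}$, for each color $a$ | $\ell_a$ |
| (b) | $\psi_{i,a}\psi_{i,a'}$, for $\{a,a'\}\in E_1\cup E_2$ | $1$ |
| (c) | $-\rho_{j,b}$, for each port $b$ | $-w_{\bar b}$ |
| (d) | $-\tau_j$ | $-w$ |
| (e) | $\rho_{j,a^-}\rho_{j,a'^-}$, for $\{a,a'\}\in E_3$ | $1$ |
| (f) | $-\sum_F\prod_{v\in F}\rho_{j,v^-}\prod_{v\in\mathcal B\setminus F}(1-\rho_{j,v^-})$ | $-(w_{1^+}-1)\mathbb 1\{\{1\}\notin\mathcal D\}$ |

The sum in (f) is over the sets $F\subseteq\mathcal B$ with $1\in F$ and $F\notin\mathcal D$. Each feature is a continuous function of the posterior of one letter, takes values in $[-1,1]$, and is invariant under sign changes of the bits. Its *score* $\langle\phi\rangle$ is its expectation, averaged over the $n$ letters.

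A wiring places the source bit $e=(i,a)$ at two *partner* positions, $(\alpha_a(i),a^-)$ and $(\beta_a(i),a^+)$. Let $\chi_e$ indicate that at least one of them is sampled. Let $\chi_x$ indicate that the partner of $x$ is sampled. For a feature not of type (d), let $\langle\phi\rangle_\chi$ be the score computed with $\chi$ in place of $\psi$ and $\rho$. Then
$$\big|\langle\phi\rangle_\chi-q(t_\phi-\varepsilon_\phi)\big|\le6(d\Lambda q)^2,\tag{2}$$
where $\varepsilon_\phi$ is the corresponding error rate for types (b), (e), and (f), and is zero for (a) and (c).

To see this, note that each feature depends on at most $2d$ states and vanishes when they are all empty. Up to the stated error, its mean is the sum, over $(j',J)$, of $q\lambda_J$ times its value when $S_{j'}=J$ is the only nonempty state. In (b) and (e), only the member of $\mathcal J$ that contains both colors contributes. In (f), we need $j'=\gamma_1(j)$ and $1^+\in J$. The test set then gives $F=\{v:\gamma_v(j)=\gamma_1(j)\}$. The other sets, of total weight $w_{1^+}-1$, give $F=\{1\}$.

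The *wired system* of a proper wiring has $W$ constant, $A$ uniform, and each source bit copied to its two positions. In it, $\psi_e=\chi_e$, $\rho_x=\chi_x$, and $\mathbb E\tau_j\le qw$. Put
$$\bar t_\phi=qt_\phi-6(d\Lambda q)^2.$$
If the machine halts, Lemma 1 and (2) show that, for every $q$ and every $\varepsilon>0$, some wired system has $\langle\phi\rangle\ge\bar t_\phi-\varepsilon$ for all $\phi$. The next lemma is the converse.

**Lemma 2 (Rigidity).** *Suppose that, along a sequence $q\to0$, there are systems with deficiency at most $q^2$ and $\langle\phi\rangle\ge qt_\phi-O(q^2)$ for all $\phi$. Then there are wirings with arbitrarily small error rates.*

*Proof:* See Appendix D. ∎

Suppose that the machine does not halt. By Lemmas 1 and 2, there is a $q$ for which no system has deficiency at most $q^2$ and $\langle\phi\rangle\ge\bar t_\phi-q^2$ for all $\phi$.

The set of attainable vectors of scores and deficiency is bounded. It is also convex: equalize the lengths of two systems by independent repetition, and mix them through $W$. We may thus separate its closure from an orthant. This gives rational $y_\phi,y_0\ge0$ and $\Delta>0$ such that every system satisfies
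$$\sum_\phi y_\phi\langle\phi\rangle\le\sum_\phi y_\phi\bar t_\phi-\Delta+y_0\cdot\text{deficiency}.\tag{3}$$

### D. Construction of the Channel

For any $q$ and any rational $y_\phi\ge0$, let
$$G_s=\sum_{\text{(a),(b)}}y_\phi\,\phi,\qquad G_c=\sum_{\text{(c)–(f)}}y_\phi(1+\phi),\qquad g=\sum_\phi y_\phi\bar t_\phi+\sum_{\text{(c)–(f)}}y_\phi .$$
Both functions take values in $[0,\Gamma]$, where $\Gamma=2\sum_\phi y_\phi$.

A channel input will be a pair $(U,X)$, where $X$ is a letter and $U=\pm1$. For a law $\mu$ of this pair, put
$$\tilde G_c(\mu)=(\mathbb E_\mu U)^2\,G_c(\mu_X).$$
Both $G_s$ and $\tilde G_c$ are nonnegative and vanish at the uniform law.

**Lemma 3.** *Let $G$ be a continuous function of a law $\mu$ on a finite set, and let $\eta>0$. For every large enough integer $c$, there are rational channels $P^B,P^E$ such that $\hat G(\mu)=c\,[H(\mu P^E)-H(\mu P^B)]$ satisfies $\|\hat G-G\|_\infty<\eta$.*

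*Proof:* Consider the closed linear span of the functions $\mu\mapsto h(\mu\cdot t)$, where $t$ has entries in $[0,1]$. By differentiating in $t$ at a constant vector with value $r\in(0,1)$, we see that it contains $h^{(k)}(r)(\mu\cdot v)^k$ for all $k$ and all vectors $v$. No derivative of $h$ vanishes identically, and these powers span the polynomials. By the Weierstrass theorem, $G$ is within less than $\eta$ of a finite sum $\sum_kc_kh(\mu\cdot t_k)$ with rational data.

Let $c\ge\sum_k|c_k|$. Both channels output an index $k$ with probability $|c_k|/c$, and a dummy symbol otherwise. On input $\xi$, the channel $P^E$ appends a Bernoulli$(t_k(\xi))$ bit if $c_k>0$, and $P^B$ does so if $c_k<0$. ∎

Apply Lemma 3 to $G_s$ and to $\tilde G_c$, with the same $\eta$ and $c$, and fix a rational $\theta\in(0,1)$. Alice's source consists of i.i.d. uniform letters $A_i$. Call each source letter and each channel input a *site*. Each site is independently *flagged* with probability $\theta$, and Bob and Eve see the flag.

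- At a flagged site, Bob and Eve receive the outputs of the corresponding channels $P^B$ and $P^E$.
- At an unflagged source site, they receive nothing else.
- At an unflagged channel site $j$, both receive $S_j$ and the sampled bits of $X_j$.

This is a wiretap channel with parallel sources and rational probabilities.

### E. Capacity Bounds

We use a continuous form of the Csiszár sum identity. Let $V$ be independent of the noise given the $2n$ site symbols. Let $\mathcal O_s$ contain, independently at each site, Bob's output with probability $s$ and Eve's otherwise, together with the choices made.

The function $s\mapsto I(V;\mathcal O_s)$ is a polynomial. Its derivative is
$$\sum_z\big[I(V;Y_z|\mathcal O_s^{\setminus z})-I(V;Z_z|\mathcal O_s^{\setminus z})\big],$$
where $z$ ranges over the sites and $\mathcal O_s^{\setminus z}$ omits site $z$. Unflagged outputs cancel in each difference. By the mean value theorem, for some $s$,
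$$I(V;Y^n)-I(V;Z^n)=\frac\theta c\sum_z\mathbb E\big[\hat G_z(\mu_z^V)-\hat G_z(\mu_z)\big].\tag{4}$$
Here $\mu_z$ and $\mu_z^V$ are the posteriors of the symbol at $z$ given $\mathcal O_s^{\setminus z}$ and given $(V,\mathcal O_s^{\setminus z})$. The function $\hat G_z$ is within $\eta$ of $G_s$ or $\tilde G_c$, according to the type of the site.

*1) The machine halts:* Take a proper wiring of size $n$. Let $V=(U^n,C)$ be uniform, where $C$ has one sign per position. Alice sends $U^n$ and the input of the wired system multiplied by $C$. She uses the source letters of the preceding block, so the encoding is strictly causal.

This defines a memoryless wiretap channel with input $V$. Hence $n\overline C_s\ge I(V;Y^n)-I(V;Z^n)$, by [2] and [19].

Without $V$, all site symbols are independent and uniform, so every $\mu_z$ is uniform. Given $V$, each site shares source bits with at most $4d$ other sites. If none of these is flagged, $\mu_z^V$ is the posterior of the wired system up to signs, and $U^n$ is known. Applying (4), and letting the error rates of the wiring tend to zero, gives
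$$\overline C_s\ge\frac\theta c\,\big(g-4\eta-8d\theta\Gamma\big).\tag{5}$$
This holds for every choice of the parameters.

*2) The machine does not halt:* Choose $q$ and $y$ as in (3). Let $K$ be a key of achievable rate $R_k$, allowing weak secrecy and noncausal encoding. Then $nR_k\le I(K;Y^n)-I(K;Z^n)+o(n)$.

Apply (4) with $V=K$. Since $G_s\ge0$ and $0\le\tilde G_c\le G_c$, each summand is at most $2\eta$ plus the mean of $G_s$ or $G_c$ at $\mu_z^K$. In particular, $R_k=O(\theta)$ when the other parameters are fixed.

We now form a system. Let $W$ consist of $K$, the flags, the choices in $\mathcal O_s$, and the chosen outputs at flagged sites. Replace $X_j$ by a constant at each flagged channel site, and give that site a dummy state $S_j$. Alice never sees the states, so they are independent of this system.

The deficiency of the system is at most $R_k+O(\theta)=O(\theta)$. Whenever $z$ is unflagged, the posterior used in its scores is the one induced by $\mu_z^K$. Therefore (3) and (4) give
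$$R_k\le\frac\theta c\,\big(g-\Delta+4\eta+O(\theta)\big).$$
Choose $\eta<\Delta/16$, and then $\theta$ small. The secret key capacity is then strictly below the right-hand side of (5).

### F. Final Remarks

Every capacity in Theorem 3 lies between $\overline C_s$ and the weak, noncausal secret key capacity. Suppose that one of them could be approximated to within one bit. By taking parallel products, as in Corollary 1, it could be approximated to any precision.

Given a machine, search in parallel over all rational choices of $q$, $y$, $\eta$, $c$, $\theta$, and the channels of Lemma 3. Stop upon confirming the two strict sup-norm inequalities and that the capacity is strictly below the right-hand side of (5). A true sup-norm inequality can be confirmed on a fine grid, because the functions have computable moduli of continuity.

The search stops if and only if the machine does not halt. This is impossible, since the set of nonhalting machines is not recursively enumerable. ∎

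## Appendix D: Proof of Lemma 2

All asymptotics are as $q\to0$. The constants depend on the test but not on $n$, which may vary arbitrarily with $q$. Write $\omega=(W,A,X)$, and write $\mathbb E_S$ for expectation over the states with $\omega$ fixed. Define
$$f_e=f_e(S)=\mathbb 1\{A_em_e\ge1-q^2\},\qquad p_e=\mathbb E_Sf_e .$$
We first show that $f_e$ is nearly a sum of indicators of single states. We then identify each position with a source bit.

### A. An Entropy Budget

The event $\{A_em_e\le-(1-q^2)\}$ has probability at most $q^2/2$. Hence (a) gives
$$\sum_i\mathbb Ef_{i,a}\ge q\ell_an-O(q^2n).\tag{6}$$

Consider at most three state sequences $S^l$, each distributed as $S$ and independent of $\omega$. Suppose that $\mathcal O$ determines all the observations $O(S^l)$. Then
$$\sum_e\mathbb E\max_lf_e(S^l)\le I(A;\mathcal O|W)+o(qn).\tag{7}$$
Indeed, guess $A_e$ whenever some $|m_e(S^l)|\ge1-q^2$. Then $H(A_e|\mathcal O)\le\Pr\{\text{no guess}\}+h(3q^2/2)$. Sum over $e$ and use the bound on the deficiency.

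On average $qwn$ bits are sampled, so $I(A;O|W)\le qwn$. With (6) and (7), this gives $\sum_e\mathbb Ef_e=qwn+o(qn)$.

Moreover, $\sum_e[1-H(A_e|O)]\le qwn+q^2n$. By (6), the events $\{|m_e|\ge1-q^2\}$ use all but $o(qn)$ of this amount. Applying Pinsker's inequality on the complementary events, we obtain
$$\sum_e\mathbb E(m_e-A_ef_e)^2=o(qn).\tag{8}$$

### B. Source Bits Are Rarely Known

We resample from the posterior, as in the proof of the spread lemma in [20]. Given $O$, let $(\tilde A,\tilde X)$ be a conditionally independent copy of $(A,X)$. Put $\Delta_e=A_e\tilde A_e$ and $\Delta_x=X_x\tilde X_x$, and let $\Delta_j=(\Delta_{j,b})_b$. Let $\mathcal E_{j,J}$ be the event that $\Delta_{j,b}=1$ for all $b\in J$.

This event is certain when $S_j=J$. In general, its probability is at most $2^{-|J|}+\mathbb E\tau_j+\Lambda q$. Since the states are independent of one another and of $\omega$,
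$$I(S;\tilde A\tilde X|\omega)\ge\sum_jI(S_j;\Delta_j)\ge\sum_{j,J}q\lambda_J\log\frac1{\Pr\{\mathcal E_{j,J}\}}\ge qwn-o(qn).$$
The last step uses (d) and Jensen's inequality.

On the other hand,
$$I(\tilde A\tilde X;AXS|W)=I(\tilde A\tilde X;O|W)\le qwn.$$
Subtracting gives $I(\tilde A\tilde X;AX|W)=o(qn)$, and therefore $H(\tilde A|\omega)\ge dn-o(qn)$. As $\mathbb E[\tilde A_e|\omega]=\mathbb E_Sm_e$, Pinsker's inequality and (8) yield
$$\sum_e\mathbb Ep_e^2=o(qn).\tag{9}$$

### C. Linear Approximation

For fixed $\omega$, take the Efron–Stein decomposition of $f_e$ in the independent variables $S_j$ [21, Ch. 8]. Let $\Xi_k$ be the squared norm of its part of degree $k$, summed over $e$ and averaged over $\omega$. Then $\sum_k\Xi_k=qwn+o(qn)$, and $\Xi_0=o(qn)$ by (9).

Let $S'$ be an independent copy of $S$. Let $S''$ take each coordinate from $S$ or $S'$ according to a fair coin. The three observations are determined by $W$, the states, and on average at most $2qwn$ bits of $X$. By (7) and Bonferroni's inequality,
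$$2qwn+o(qn)\ge3\sum_k\Xi_k-\Xi_0-2\sum_k2^{-k}\Xi_k\ge2\Xi_1+\tfrac52\sum_{k\ge2}\Xi_k .$$
Thus $\sum_{k\ge2}\Xi_k=o(qn)$.

Write the part of degree one as $\varphi_e=\sum_jg_{e,j}(S_j)$, where $g_{e,j}(s)=\mathbb E_S[f_e|S_j=s]-p_e\in[-1,1]$. We have shown that
$$\sum_e\mathbb E(f_e-\varphi_e)^2=o(qn).$$

We now prove the biased form of the Friedgut–Kalai–Naor theorem [22], [23] that we need. The summands of $\varphi_e$ are independent and centered. Hence $\mathbb E_S\varphi_e^2\le p_e$ and $\mathbb E_S\varphi_e^4\le p_e+3p_e^2\le4p_e$. Since $f_e\in\{0,1\}$, we have $|\varphi_e^2(1-\varphi_e)|\le|f_e-\varphi_e|\,(|\varphi_e|+\varphi_e^2)$. It follows that
$$\sum_j\mathbb E_S\,g_{e,j}^2(1-g_{e,j})=\mathbb E_S(\varphi_e^2-\varphi_e^3)\le3\sqrt{p_e\,\mathbb E_S(f_e-\varphi_e)^2}.\tag{10}$$
By the Cauchy–Schwarz inequality, the expectations of the right-hand sides sum to $o(qn)$.

Define
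$$\Pi(j,J)=\{e:g_{e,j}(J)>1/2\},\qquad N_e=\#\{j:e\in\Pi(j,S_j)\},\qquad L_e=\sum_{(j,J):\,e\in\Pi(j,J)}\lambda_J .$$
The sets $\Pi(j,J)$ depend on $\omega$ only. Also $\Pi(j,\emptyset)$ is empty, because $|g_{e,j}(\emptyset)|\le\Lambda q/(1-\Lambda q)<1/2$.

We have $\mathbb E_SN_e=qL_e\le4\mathbb E_S\varphi_e^2\le4p_e$. For $r\in[-1,1]$, we also have $(r-\mathbb 1\{r>1/2\})^2\le2r^2(1-r)$. So the variance of $N_e-\varphi_e$ is at most twice the left-hand side of (10), and its squared mean is at most $16p_e^2$. Since $f_e-N_e$ is an integer, (9) and (10) give
$$\sum_e\mathbb E|f_e-N_e|=o(qn),\qquad\sum_e\mathbb EL_e^2=o(n/q).\tag{11}$$

Define the *mass* of letter $j$ as $M_j=\sum_J\lambda_J|\Pi(j,J)|$. Then $\sum_j\mathbb EM_j=\sum_e\mathbb EL_e=wn+o(n)$.

### D. Small Sets Have Small Mass

We claim that, for any random set $\mathcal H$ of letters,
$$\mathbb E|\mathcal H|=o(n)\quad\Longrightarrow\quad\mathbb E\sum_{j\in\mathcal H}M_j=o(n).\tag{12}$$

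First suppose that $\mathcal H$ is determined by $\omega$. Let $\hat S$ equal $S'$ on $\mathcal H$ and $S$ elsewhere. It is distributed as $S$ and is independent of $\omega$. Put $\zeta_j=X_j$ for $j\in\mathcal H$, and let $\zeta_j$ be a dummy symbol otherwise. By concavity of $h$, $\sum_jH(\zeta_j)=o(n)$.

Let $\mathcal O$ consist of $O(S)$, $S'$, and the $\zeta_j$ for which $S_j\cup S_j'\ne\emptyset$. It determines $O(\hat S)$, and $I(A;\mathcal O|W)\le qwn+o(qn)$. By (7),
$$\sum_e\mathbb E\big(f_e(S)-f_e(\hat S)\big)^2=o(qn).$$
By the Efron–Stein decomposition, the left-hand side is at least
$$2\,\mathbb E\sum_e\sum_{j\in\mathcal H}\mathbb E_Sg_{e,j}^2\ \ge\ \frac q2\,\mathbb E\sum_{j\in\mathcal H}M_j .$$
This proves (12) in the first case.

In general, let $\mathbb E|\mathcal H|\le\varepsilon n$ with $\varepsilon\to0$. The letters of $\mathcal H$ with $M_j\le\varepsilon^{-1/2}$ contribute at most $\sqrt\varepsilon\,n$. The set $\{j:M_j>\varepsilon^{-1/2}\}$ is determined by $\omega$ and has expected size $o(n)$, so the first case applies to it.

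### E. Each Position Carries One Source Bit

By (11), we can let $\eta\to0$ so slowly that $q=o(\eta)$ and $q\eta^{-2}\sum_e\mathbb EL_e^2=o(n)$.

Given $O$, call a set of at most $2d+1$ source bits *biased* if its posterior is farther than $\eta$ from uniform in total variation. Let $\mathcal U$ be the union of a maximal family of disjoint biased sets. By Pinsker's inequality, each of these sets lowers the posterior entropy of $A$ by at least $2\eta^2$. Since $dn-H(A|O)=O(qn)$, we get $\mathbb E|\mathcal U|=O(qn/\eta^2)$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sum_{e\in\mathcal U}L_e=o(n).\tag{13}$$

Let $S^{j\to J}$ denote $S$ with $S_j$ replaced by $J$. Call letter $j$ *good* if:

- $S_j=\emptyset$ and $\tau_j\le\eta$; and
- for every $J\in\mathcal J$ and every $e\in\Pi(j,J)$, we have $e\notin\mathcal U$ and $f_e(S^{j\to J})=1$.

The expected number of letters that are not good is $o(n)$. This follows from (d), (13), and
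$$\mathbb E\sum_{j,J}\lambda_J\sum_{e\in\Pi(j,J)}\big(1-f_e(S^{j\to J})\big)=\frac1q\sum_e\mathbb E\,N_e(1-f_e)=o(n).$$

Let $\Pr^*$ be the law of $(\tilde A,\tilde X)$ given $(\omega,S)$. If $S_j=\emptyset$, then replacing $S_j$ by $J$ amounts to conditioning $\Pr^*$ on $\mathcal E_{j,J}$. For a good letter $j$ and $e\in\Pi(j,J)$, we therefore have
$$\big|{\Pr}^*\{\mathcal E_{j,J}\}-2^{-|J|}\big|\le\eta,\qquad{\Pr}^*\{\mathcal E_{j,J},\ \Delta_e=-1\}\le q^2/2 .\tag{14}$$
The second inequality also holds for $e\in\Pi(j,\{b\})$ with $b\in J$, since $\mathcal E_{j,J}\subseteq\mathcal E_{j,\{b\}}$. Consequently,
$$\Big|\Pi(j,J)\cup\bigcup_{b\in J}\Pi(j,\{b\})\Big|\le|J|.\tag{15}$$
Otherwise, some $|J|+1$ of these bits would all have $\Delta_e=1$ with probability at least $2^{-|J|}-o(1)$. They would form a biased set disjoint from $\mathcal U$, contradicting maximality.

For a good letter $j$ and $e\in\Pi(j,\{b\})$, the set $\{e\}$ is not biased. Together with (14), this gives
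$${\Pr}^*\{\Delta_e\ne\Delta_{j,b}\}\le q^2+2\eta.\tag{16}$$
Since $\tau_j\le\eta$, no $e$ can satisfy (16) for two different ports of letter $j$.

By (15), a good letter has mass at most $w$. By (12), the good letters have total expected mass $wn-o(n)$. Masses are integers, so all but $o(n)$ letters, in expectation, are good and have mass exactly $w$.

By (15) and (16), every such letter is *regular*. By this we mean that there are distinct source bits $\pi(j,b)$ with
$$\Pi(j,J)=\{\pi(j,b):b\in J\}\quad\text{for all }J\in\mathcal J .$$
Regularity depends on $\omega$ only.

Redefine $\Pi(j,J)=\emptyset$ for the letters that are not regular. By (12), the estimates (11) remain valid. Call a position $x$ of a regular letter a *copy* of $\pi(x)$, and write $w_x$ for the weight of its port. Now $N_e$ is the number of sampled copies of $e$, and $L_e$ is the total weight of its copies. Distinct copies of a bit lie in distinct letters.

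### F. Each Source Bit Has Two Copies

Let $\mathcal P$ be a set of ordered pairs of distinct copies of a common bit. Suppose that $\mathcal P$ is determined by $\omega$ and that each position occurs in $O(1)$ pairs. Then
$$\mathbb E\sum_{(x,x')\in\mathcal P}(1-\rho_x)\,\mathbb 1\{x'\text{ is sampled}\}=o(qn).\tag{17}$$

To prove this, let $x=(j,b)$ and $x'=(j',b')$. With $\omega$ fixed, the mean of the summand is
$$\sum_{J\ni b'}q\lambda_J\,\mathbb E_S\big[1-\rho_x(S^{j'\to J})\big].$$
If $j$ and $j'$ are both good for $S$, then (16) gives $\Pr^*\{\Delta_x\ne\Delta_{x'}\}=O(\eta)$. Conditioning on $\mathcal E_{j',J}$, whose probability is bounded below by (14), gives $\rho_x(S^{j'\to J})\ge1-O(\eta)$. The expected number of remaining pairs is $o(n)$. This proves (17).

Put $k=2\max_a\ell_a+1$. Arrange the copies of each bit in a cycle. Pair each copy with the next $k$ copies, or with all the others if there are fewer. A copy of $e$ and the copies paired with it have total weight at least $\min\{L_e,k\}$. The probability that one of these paired copies is sampled is $q$ times their weight, up to $O(q^2)$. Thus (17) and (c) give
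$$q\sum_e\mathbb E\,L_e\min\{L_e,k\}\le\sum_xw_x\big(qw_x+\mathbb E\rho_x\big)+o(qn)\le qn\sum_a\ell_a^2+o(qn).$$

By (6) and (11), $\sum_i\mathbb EL_{i,a}\ge\ell_an-o(n)$ for each color $a$. Hence
$$\sum_{e=(i,a)}\mathbb E\big[L_e\min\{L_e,k\}-2\ell_aL_e+\ell_a^2\big]\le o(n).$$
The bracket equals $(L_e-\ell_a)^2$ if $L_e\le k$, and it is at least $L_e$ otherwise. Since $L_e$ is an integer,
$$\sum_{e=(i,a)}\mathbb E\,(1+L_e)\,\mathbb 1\{L_e\ne\ell_a\}=o(n).\tag{18}$$

By the choice of the weights, a bit $(i,a)$ with $L_{i,a}=\ell_a$ has exactly two copies, one in a port $a^-$ and one in a port $a^+$. Let $\alpha_a(i)$ and $\beta_a(i)$ be their letters. These partial maps are injective. Extend them to permutations, which gives a wiring determined by $\omega$.

### G. Final Step

By (11) and (18), $\sum_e\mathbb E|f_e-\chi_e|=o(qn)$. Also $\psi_e\le f_e$ outside an event of probability $q^2/2$.

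By (17) and (18), $\sum_x\mathbb E(1-\rho_x)\chi_x=o(qn)$. By (c), $\sum_x\mathbb E\rho_x\le\sum_x\mathbb E\chi_x+o(qn)$. Together, these give
$$\sum_x\mathbb E|\rho_x-\chi_x|=o(qn).$$

The features of type (b) are increasing and Lipschitz in $\psi$. Those of types (e) and (f) are Lipschitz in $\rho$. For all of them, therefore,
$$\mathbb E\langle\phi\rangle_\chi\ge\langle\phi\rangle-o(q)\ge qt_\phi-o(q).$$
By (2), every error rate of the wiring has expectation $o(1)$. For some value of $\omega$, all error rates are $o(1)$ simultaneously. ∎

## References

[1] G. Bassi, P. Piantanida, and S. Shamai, "The wiretap channel with generalized feedback: Secure communication and key generation," *IEEE Trans. Inf. Theory*, 2019; arXiv:1507.07091.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[3] R. Ahlswede and N. Cai, "Transmission, identification and common randomness capacities for wire-tape channels with secure feedback from the decoder," LNCS 4123, 2006.

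[4] L. Czap, V. M. Prabhakaran, C. Fragouli, and S. Diggavi, "Secret communication over broadcast erasure channels with state-feedback," *IEEE Trans. Inf. Theory*, 2015.

[5] B. Dai and Y. Luo, "An improved feedback coding scheme for the wire-tap channel," arXiv:1712.04981.

[6] A. Khisti, S. Diggavi, and G. Wornell, "Secret-key generation using correlated sources and channels," arXiv:0906.1835.

[7] V. M. Prabhakaran, K. Eswaran, and K. Ramchandran, "Secrecy via sources and channels," arXiv:0807.0942.

[8] G. Bassi, P. Piantanida, and S. Shamai, "Secret key generation over noisy channels with correlated sources," arXiv:1609.08330.

[9] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Wiretap channels with random states non-causally available at the encoder," *IEEE Trans. Inf. Theory*, 2020.

[10] A. Bunin, Z. Goldfeld, H. H. Permuter, S. Shamai, P. Cuff, and P. Piantanida, "Key and message semantic-security over state-dependent channels," arXiv:1708.04283.

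[11] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Commun.*, 2018.

[12] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," arXiv:2205.11461.

[13] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[14] Anonymous, "Multi-user information theory is uncomputable," preprint, 2026.

[15] L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[16] L. Bowen, M. Chapman, and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[17] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[18] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465.

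[19] U. Maurer and S. Wolf, "Information-theoretic key agreement: From weak to strong secrecy for free," in *Proc. EUROCRYPT*, 2000.

[20] E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, "A Bayesian proof of the spread lemma," *Random Structures & Algorithms*, 2025.

[21] R. O'Donnell, *Analysis of Boolean Functions*. Cambridge Univ. Press, 2014.

[22] E. Friedgut, G. Kalai, and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, 2002.

[23] Y. Filmus, "Friedgut–Kalai–Naor theorem for slices of the Boolean cube," *Chicago J. Theoret. Comput. Sci.*, 2016.
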